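# The optimal sample size for entropy concentration under linear constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikonomou and Grünwald gave explicit sample sizes beyond which almost all sequences that satisfy linear constraints, up to a tolerance, have frequencies close to the maximum entropy vector. We determine the optimal worst-case sample size up to an absolute constant. Our bounds allow equalities, binding inequalities and general convex constraints. In the Euclidean norm they do not depend on the alphabet size. The main tool is a rounding theorem: independent bounded random vectors can be recoupled so that their sum stays within a bounded distance of its mean, at an entropy cost of half a log-determinant plus a term linear in the dimension.

## 1. Setting and results

### 1.1 Setting

Fix a positive probability vector $q$ on $[m]$, a matrix $A\in\mathbb R^{\ell\times m}$ with columns $a_j$, and a closed convex set $K\subset\mathbb R^\ell$, where $\ell\ge1$. For $\tau\ge0$ let
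$$\mathcal C(\tau)=\{\text{probability vectors }p:\ Ap\in K+[-\tau,\tau]^\ell\},$$
and assume $\mathcal C(0)\neq\emptyset$. Let $\varphi_\tau$ minimize the relative entropy $D(\cdot\|q)$ on $\mathcal C(\tau)$, let $D_\tau$ be the minimum, and put $\varphi=\varphi_0$.

Fix a tolerance $\delta>0$. A sequence $x\in[m]^n$ is *admissible* if its frequency vector $f$ lies in $\mathcal C(\delta)$. Let $\mu$ be $q^n$ conditioned on admissibility. For uniform $q$, $\varphi$ is the maximum entropy vector and $\mu(E)$ is the fraction of admissible sequences that lie in $E$.

We use the following parameters.

- $\rho>0$ is any upper bound on $\max_{j,j'}\|a_j-a_{j'}\|_2$, and $\kappa=\min(\ell,8)$.
- $\Lambda=\sup_{\tau>0}(D_0-D_\tau)/\tau$, which we assume finite.
- $\Sigma(p)$ is the covariance matrix of $a_j$ when $j\sim p$, and $\Sigma=\Sigma(\varphi)$.
- When $\Sigma$ is invertible, $\beta_3=\sum_j\varphi_j\|\Sigma^{-1/2}(a_j-A\varphi)\|_2^3$. This is at least $1$.

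The setting of [OG] is the case where $q$ is uniform and $K$ is a product of points and half-lines, after each constraint is divided by its error scale. There $\Lambda$ is at most their Lagrange multiplier constant $\Lambda^*$ [OG, Proposition 2.3].

The norm $\|\cdot\|$ on frequency vectors is one of two:

- the $\ell_1$ norm, with $s(p)=\sum_j\sqrt{p_j(1-p_j)}$ and $c_*=1/2$;
- the Euclidean norm, with $s(p)=\sqrt{1-\|p\|_2^2}\le1$ and $c_*=1$.

Let $f^{(k)}$ be the frequency vector of the first $k$ letters. Under $p^n$ we have $\mathbb E\|f^{(k)}-p\|\le s(p)/\sqrt k$. Changing one letter changes this norm by at most $2/k$ or $\sqrt2/k$, respectively. As in [OG, Lemma 4.14], McDiarmid's inequality gives
$$p^n\big(\sqrt k\,\|f^{(k)}-p\|>s(p)+u\big)\le e^{-c_*u^2}\qquad(u\ge0).\tag{1}$$

Given $0<\vartheta\le2$ and $0<\varepsilon\le1/2$, we say that **concentration holds** at $n$ if admissible sequences exist and $\mu(\|f-\varphi\|>\vartheta)\le\varepsilon$.

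### 1.2 Previous results

The method of types gives a threshold for $n$ that grows at least linearly in $m$. The threshold of [OG, Theorem 3.15], which allows inequalities, is at least $m^3/4$.

The best explicit alphabet-independent bound I know is [OG, Theorems 4.1 and 4.4]. If no inequality is binding, then
$$\mu(\|f-\varphi\|>\vartheta)\le\frac{\exp\big(2n\Lambda^*\delta-(\vartheta\sqrt n-s(\varphi))^2/2\big)}{\Pr(\chi^2_\ell\le n\,r_\delta^2)-c\,\beta_3\ell^{d}/\sqrt n}.\tag{2}$$
Here $(c,d)$ is $(115,\frac12)$ or $(400,\frac14)$, and for equality constraints $r_\delta$ is proportional to $\delta$. This gives concentration when $\Lambda^*\delta<\vartheta^2/4$. The denominator is positive only if $n>115^2\beta_3^2$. For $\ell$ equalities it also requires $n\gtrsim\delta^{-2\ell/(\ell+1)}$ as $\delta\to0$.

Cattiaux and Gozlan [CG, Theorems 3.4 and 3.7] prove conditional limit theorems with tolerance of order $n^{-1/2}$, and of order $1/n$ for a single constraint. The refinements in [DF, DZ, Gr] are asymptotic and need regularity assumptions. The finite-sample relations in [Cs2, Ba] leave the probability of the constraint set to be estimated. Gaussian formulas for such probabilities are proved in [BH] under analytic and arithmetic hypotheses.

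### 1.3 New results

**Theorem 1 (optimal sample size).** There is an absolute constant $C$ such that, if $\Lambda\delta\le\vartheta^2/4$, concentration holds for all
$$n\ \ge\ C\left(\frac\rho\delta+\min\Big\{\frac{\ell}{\vartheta^2},\frac{\rho}{\delta\vartheta}\Big\}+\frac{s(\varphi)^2+\ln(1/\varepsilon)}{\vartheta^2}\right).\tag{3}$$
For $\vartheta$ and $\varepsilon$ below an absolute constant, this is optimal in the following sense. Fix any $\ell,\rho,\delta$. Let $N$ be the least threshold valid for all instances $(q,A,K)$ with at most $\ell$ rows, diameter at most $\rho$, and $\Lambda\delta\le\vartheta^2/4$. In the Euclidean norm,
$$N\asymp\frac\rho\delta+\min\Big\{\frac{\ell}{\vartheta^2},\frac{\rho}{\delta\vartheta}\Big\}+\frac{\ln(1/\varepsilon)}{\vartheta^2}.$$
In the $\ell_1$ norm, for instances with at most $m\ge2$ letters and $\ell\le m$,
$$N\asymp\frac\rho\delta+\frac{m+\ln(1/\varepsilon)}{\vartheta^2}.$$
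All implied constants are absolute.

The upper bound follows from two explicit theorems. The first replaces (2) directly.

**Theorem 2.** In each case below, admissible sequences exist, and every $E\subset[m]^n$ satisfies $\mu(E)\le M e^{n\Lambda\delta}\varphi^n(E)$.

(a) $n\delta>\kappa\rho$, with
$$M=\det\Big(I+\frac{4n\Sigma}{(n\delta-\kappa\rho)^2}\Big).$$

(b) $\Sigma$ is invertible, $n\ge100\beta_3^2$ and $n\delta>\kappa\rho_3$, where $\rho_3=8\beta_3\|\Sigma\|_{\rm op}^{1/2}$, with
$$M=12\det\Big(I+\frac{12n\Sigma}{(n\delta-\kappa\rho_3)^2}\Big).$$

In particular, by (1), if $\vartheta\sqrt n\ge s(\varphi)$ then
$$\mu(\|f-\varphi\|>\vartheta)\le M\exp\big(n\Lambda\delta-c_*(\vartheta\sqrt n-s(\varphi))^2\big).$$

Compared with (2), binding inequalities are allowed, the term $2n\Lambda^*\delta$ is halved, and $\delta^{-2\ell/(\ell+1)}$ becomes $\delta^{-1}$. Part (b) needs only the third moment that (2) uses.

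For a numerical comparison, take the geometric examples of [OG, Tables 4.1–4.2] in the $\ell_1$ norm, with $\delta=10^{-4}$, $\vartheta=0.02$ and $\varepsilon=10^{-80}$.

| Mean | Threshold in [OG] | Threshold from Theorem 2(b) |
|---|---|---|
| 4.5 | $3.65\cdot10^7$ | $3.1\cdot10^6$ |
| 45 | $1.82\cdot10^{10}$ | $10^7$ |

For very small alphabets, [OG, Theorem 3.15] may still give better numerical constants.

The next theorem removes the polynomial prefactor.

**Theorem 3.** Let $n\ge18\rho/\delta$, $0\le\tau\le\delta$, $0<\eta<1$ and $1\le k\le(1-\eta)n$. Put
$$L=\ell\big(11+\tfrac32\ln\tfrac1\eta\big)+14\rho\Lambda.$$
Every event $E$ that depends only on the first $k$ letters satisfies
$$\mu(E)\le e^{L}\big(e^{n\Lambda(\delta-\tau)}\varphi_\tau^n(E)\big)^{1-\eta}.\tag{4}$$
With $\mu$-probability at least $1-\varepsilon$, the frequency vector of the whole sequence satisfies
$$\sqrt k\,\|f-\varphi_\tau\|\le s(\varphi_\tau)+\sqrt{\frac1{c_*}\Big(\frac{L+2+\ln(1/\varepsilon)}{1-\eta}+n\Lambda(\delta-\tau)\Big)}.\tag{5}$$
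Finally, for every $1\le k\le n/2$, the law $\mu_k$ of the first $k$ letters satisfies
$$D(\mu_k\|\varphi_\delta^k)\le(26\ell+28\rho\Lambda)\,\frac{k}{\lfloor n/2\rfloor}.\tag{6}$$

With $\tau=\delta$, (5) gives concentration around $\varphi_\delta$ at rate $n^{-1/2}$, with no logarithm and no upper bound on $\delta$.

Both theorems rest on the following result.

**Theorem 4 (rounding with small entropy loss).** Let $P=p_1\otimes\dots\otimes p_n$ be a product law on a finite product set. Let $v_i(j)\in\mathbb R^\ell$ satisfy $\|v_i(j)-v_i(j')\|_2\le\rho$. Put $S=\sum_iv_i(X_i)$ and $\Gamma=\operatorname{Cov}_PS$. For every $r>0$ there is a law $\pi$ with marginals $p_1,\dots,p_n$ such that
$$\|S-\mathbb ES\|_\infty\le r+\kappa\rho\quad\pi\text{-a.s.},\qquad D(\pi\|P)\le\ln\det(I+4\Gamma/r^2).\tag{7}$$
If $r\ge\rho$, then also
$$D(\pi\|P)\le\tfrac12\ln\det(I+\Gamma/r^2)+4\ell,\tag{8}$$
$$\sup_yP(\|S-y\|_\infty\le r)\le e^{2\ell}\det(I+\Gamma/r^2)^{-1/2}.\tag{9}$$

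Applying (9) at radius $9r$ shows that (8) is optimal up to $O(\ell)$. For example, if $\|u_i\|_2\le1$ and $R\ge18$, the number of signings with $\|\sum_i\pm u_i\|_\infty\le R$ is
$$2^ne^{O(\ell)}\det\Big(I+R^{-2}\sum_iu_iu_i^T\Big)^{-1/2}.$$

Balanced laws with exact marginals were also constructed by Ercan [Er]. The main theorem there bounds the entropy loss for signings by a multiple of $\operatorname{tr}\Gamma$, which is in general linear in $n$. The loss in (7) and (8) is logarithmic in $n$. The sharp coefficient $\frac12$ in (8) is essential for Theorem 3.

**External input.** For $\ell>8$ we use the solution of the Komlós conjecture by Guo, Fang and Lu [GFL]: *any finite family of vectors of Euclidean norm at most $1$ has a signed sum of sup norm less than $3\sqrt{2\pi}<8$.* An elementary proof with a larger constant is in [KL]. This result enters only in Lemma 6. If $\rho$ is taken to be $\sqrt\ell$ times the sup-norm diameter, Spencer's $6\sqrt\ell$ theorem [Sp] suffices for that lemma.

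## 2. A Gaussian integral

Write $|u|_{\mathbb T}=\operatorname{dist}(u,2\pi\mathbb Z)$. For vectors $u_k$ and weights $\lambda_k\ge0$, let $U_J$ have columns $(u_k)_{k\in J}$, and put $\lambda^J=\prod_{k\in J}\lambda_k$. We will twice use the principal minor expansion
$$\det\Big(I+\sum_k\lambda_ku_ku_k^T\Big)=\sum_J\lambda^J\det(U_J^TU_J).\tag{10}$$

The next lemma combines the Fourier and Hölder method of Esseen and Halász (see [Ha]) with determinantal sampling.

**Lemma 5.** Let $g$ be a standard Gaussian vector in $\mathbb R^\ell$. For finitely many $u_k$ with $\|u_k\|_2\le1$, put $W=I+\sum_k\lambda_ku_ku_k^T$. Then
$$\mathbb E\exp\Big(-\tfrac12\sum_k\lambda_k|\langle g,u_k\rangle|_{\mathbb T}^2\Big)\le2^\ell(\det W)^{-1/2}.$$

*Proof.* Discard terms with $\lambda_ku_k=0$. By (10), $\omega(J)=\lambda^J\det(U_J^TU_J)/\det W$ is a probability distribution on sets of size at most $\ell$. Let $h_k>0$ be the probability that $k\in J$. Then $\sum_kh_k\le\ell$.

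Fix $J$ with $\omega(J)>0$ and order its elements. Given the preceding ones, $\langle g,u_k\rangle$ is Gaussian with a standard deviation $\sigma_k\in(0,1]$, and $\prod_{k\in J}\sigma_k^2=\det(U_J^TU_J)$.

A centered Gaussian density reduced modulo $2\pi$ has positive Fourier coefficients, so it is largest at $0$. The conditional density of $\langle g,u_k\rangle$ modulo $2\pi$ is therefore at most
$$\frac1{\sigma_k\sqrt{2\pi}}\sum_{j\in\mathbb Z}e^{-2\pi^2j^2}\le\frac{1.01}{\sigma_k\sqrt{2\pi}}.$$
Integrating the variables in reverse order gives
$$G_J:=\mathbb E\exp\Big(-\sum_{k\in J}\frac{\lambda_k}{2h_k}|\langle g,u_k\rangle|_{\mathbb T}^2\Big)\le1.01^\ell\Big(\frac{\prod_{k\in J}h_k}{\omega(J)\det W}\Big)^{1/2}.$$

By Hölder's inequality, the expectation in the lemma is at most $\prod_JG_J^{\omega(J)}$. Its logarithm is thus at most
$$\ell\ln1.01-\tfrac12\ln\det W+\tfrac12\Big(H(\omega)+\sum_kh_k\ln h_k\Big).$$
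Subadditivity of entropy gives $H(\omega)\le\sum_k(h_k\ln(1/h_k)+h_k)$, so the last bracket is at most $\ell$. Finally, $1.01\sqrt e<2$. ∎

**Proof of (9).** Scale so that $r=1\ge\rho$. Let $u_i=v_i(X_i)-v_i(X_i')$, where $X_i,X_i'$ are independent with law $p_i$. Then $\|u_i\|_2\le1$ and $\sum_i\mathbb Eu_iu_i^T=2\Gamma$.

Since $1-\cos u\ge2|u|_{\mathbb T}^2/\pi^2$, for every $g\in\mathbb R^\ell$ we have
$$|\mathbb E_Pe^{\mathrm i\langle g,S\rangle}|=\prod_i\big(\mathbb E\cos\langle g,u_i\rangle\big)^{1/2}\le\exp\Big(-\pi^{-2}\sum_i\mathbb E|\langle g,u_i\rangle|_{\mathbb T}^2\Big).$$
Average over standard Gaussian $g$ and apply Lemma 5:
$$\mathbb E_Pe^{-\|S-y\|_2^2/2}\le2^\ell\det(I+4\Gamma/\pi^2)^{-1/2}\le\pi^\ell\det(I+\Gamma)^{-1/2}.$$
The integrand is at least $e^{-\ell/2}$ when $\|S-y\|_\infty\le1$, and $\pi\sqrt e<e^2$. ∎

## 3. The rounding law

We now prove (7) and (8). Scale so that $r=1$, delete letters of probability zero, and write $p_{ij}=p_i(j)$.

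Let $\Pi$ be the product of the $n$ probability simplices, and let $d$ be its dimension. The case $d=0$ is trivial. Identify the vertices of $\Pi$ with sequences $X$. The point $p=(p_{ij})$ lies in the relative interior of $\Pi$. Put
$$y(x)=\sum_{i,j}(x_{ij}-p_{ij})v_i(j),$$
so that $y(X)=S-\mathbb ES$ at a vertex.

For each vertex $X$, the variables $(x_{ij})_{j\ne X_i}$ are coordinates on $\Pi$. Changes between these coordinate systems have determinant $\pm1$. We compute volumes and determinants in any of them.

The construction cuts $\Pi$ by random slabs, picks a vertex of the cut polytope, and rounds that vertex.

### 3.1 Rounding within a face

This step is the dyadic rounding of [LSV], with random signs to preserve the mean (compare [Er]).

**Lemma 6.** If $x$ lies in a face $F$ of $\Pi$ of dimension at most $\ell$, there is a random vertex $X$ of $F$ with $\mathbb EX=x$ and $\|y(X)-y(x)\|_\infty\le\kappa\rho$.

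*Proof.* At most $\ell$ blocks of $x$ are fractional. Rounding them independently gives error at most $\ell\rho$.

To obtain $8\rho$, first suppose that all entries are multiples of $2^{-t}$, with $t\ge1$. In each block an even number of entries are odd multiples of $2^{-t}$. Pair them. A pair $(j,j')$ in block $i$ gives the vector $v_i(j)-v_i(j')$.

Choose signs for these vectors whose signed sum has sup norm at most $8\rho$, and multiply all of them by one fair random sign. Move mass $2^{-t}$ within each pair according to its sign. This preserves the mean, stays in $F$, and makes all entries multiples of $2^{-(t-1)}$. Iterating gives total error at most $8\rho\sum_{t\ge1}2^{-t}=8\rho$.

For general $x$, approximate by dyadic points of $F$ and take a convergent subsequence of the laws. ∎

Choosing the valid law of least Euclidean norm makes this rounding measurable in $x$.

### 3.2 Choosing a vertex

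Let $Z=\{x:\langle n_\alpha,x-p\rangle\le1\text{ for all }\alpha\}$ be a $d$-dimensional polytope with exactly $d$ tight inequalities at each vertex. For a vertex $x$, let $w_x$ be the absolute determinant of the tight normals $n_\alpha$. Put $h_Z(z)=\max_{x\in Z}\langle z,x-p\rangle$.

The normal cone at $x$ consists of the nonnegative combinations $z=\sum c_\alpha n_\alpha$ of the tight normals. In its interior, $h_Z(z)=\sum c_\alpha$ and $\nabla h_Z=x-p$. So the integral of $e^{-h_Z}$ over this cone is $w_x$. The cones partition the dual space up to null sets, and $\int\nabla e^{-h_Z}=0$. Hence
$$\sum_xw_x=\int e^{-h_Z(z)}\,dz,\qquad\sum_xw_x(x-p)=0.\tag{11}$$
The normalized weights are the Wachspress coordinates of $p$, as extended to polytopes by Warren [Wa]. For $Z=\Pi$ we get $w_X=P(X)/c_p$, where $c_p=\prod_{i,j}p_{ij}$. Thus $c_p\int e^{-h_\Pi}=1$.

Choose $b_1,\dots,b_\ell$ independently with density $2b$ on $(0,1)$, and let
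$$Z_b=\{x\in\Pi:\ |y_\alpha(x)|\le b_\alpha\text{ for all }\alpha\in[\ell]\}.$$
The image of a $k$-dimensional face under more than $k$ coordinates of $y$ is a null set. Hence, almost surely, at most $k$ slab inequalities are tight at any point of a $k$-face. A vertex of $Z_b$ in the relative interior of a $k$-face therefore has exactly $k$ tight slab inequalities and $d-k$ tight inequalities of $\Pi$. In particular, $k\le\ell$ and (11) applies.

Choose a vertex $x$ of $Z_b$ with probability proportional to $w_x$. Round it by Lemma 6 within the smallest face of $\Pi$ containing it. Let $\pi$ be the resulting law. By (11) its mean is $p$, so it has the required marginals. Also $\|y(X)\|_\infty\le1+\kappa\rho$.

### 3.3 The entropy of $\pi$

Let $Z_1$ be the polytope with all $b_\alpha=1$, and put $\Omega=c_p\int e^{-h_{Z_1}}$. Since $Z_b\subset Z_1\subset\Pi$,
$$c_p\sum_xw_x\ge\Omega\ge1.$$

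Fix a vertex $X$ of $\Pi$. The faces containing $X$ are indexed by sets $J$ of pairs $(i,j)$ with $j\ne X_i$: on the face $F_J$, the coordinates outside $J$ vanish. Let $V_J$ have columns $v_i(j)-v_i(X_i)$ for $(i,j)\in J$, and put $p^J=\prod_{(i,j)\in J}p_{ij}$.

Suppose a vertex $x$ of $Z_b$ lies in the relative interior of $F_J$, with tight slabs $T\subset[\ell]$, where $|T|=|J|$. In the coordinates attached to $X$, its tight normals are $-e_{ij}/p_{ij}$ for the coordinates outside $J$, and $\pm\nabla y_\alpha/b_\alpha$ for $\alpha\in T$. Therefore
$$c_pw_x=P(X)\,p^J\,\frac{|\det V_{T,J}|}{\prod_{\alpha\in T}b_\alpha},$$
where $V_{T,J}$ consists of the rows of $V_J$ in $T$.

Now average over $b$, for fixed $T$ with $\det V_{T,J}\ne0$. The density of $(b_\alpha)_{\alpha\in T}$ cancels the denominator and leaves a factor $2^{|J|}$. Moreover,
$$\int_{(0,1)^T}\#\{x\in F_J:\ |y_\alpha(x)|=b_\alpha\ \forall\alpha\in T\}\,db_T\le\operatorname{vol}y_T(F_J)\le|\det V_{T,J}|,$$
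because $y_T$ is injective on $F_J$ and $F_J\subset[0,1]^J$.

Sum over $T$ using the Cauchy–Binet formula. The probability that the chosen vertex lies in the relative interior of $F_J$ is then at most
$$\Omega^{-1}P(X)\,2^{|J|}p^J\det(V_J^TV_J).$$

The output can equal $X$ only if this happens for some $J$. By (10),
$$\pi(X)\le\Omega^{-1}P(X)\det(I+2G(X)),$$
where
$$G(X)=\sum_{i,j}p_{ij}\big(v_i(j)-v_i(X_i)\big)\big(v_i(j)-v_i(X_i)\big)^T.$$
Since $\pi$ has the correct marginals, $\mathbb E_\pi G=2\Gamma$. Concavity of $\ln\det$ gives
$$D(\pi\|P)\le\ln\det(I+4\Gamma)-\ln\Omega.\tag{12}$$
As $\Omega\ge1$, this proves (7).

### 3.4 A lower bound on $\Omega$

Assume now $\rho\le1$. We show that
$$\Omega\ge\big(6e^{1/\sqrt\pi}\big)^{-\ell}\det(I+\Gamma)^{1/2}.\tag{13}$$
Together with (12) this gives (8), since $\det(I+4\Gamma)\le4^\ell\det(I+\Gamma)$ and $\ln24+1/\sqrt\pi<4$. The argument uses Hellinger affinities, in the spirit of [HO].

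**Reduction to affinities.** The dual space consists of vectors $z=(z_{ij})$ modulo constants in each block. On it, $\psi=c_pe^{-h_\Pi}$ is a probability density. For $t\in\mathbb R^\ell$ put $\tilde t_{ij}=\langle t,v_i(j)\rangle$ and $\psi_t(z)=\psi(z-\tilde t)$.

On $Z_1$ we have $\langle\tilde t,x-p\rangle=\langle t,y(x)\rangle\le\|t\|_1$. Hence $h_{Z_1}(z)\le h_\Pi(z-\tilde t)+\|t\|_1$, that is,
$$e^{-\|t\|_1}\psi_t\le c_pe^{-h_{Z_1}}\quad\text{for every }t.$$

Let $t,t'$ be independent $N(0,I/2)$ vectors. By Jensen's inequality and Cauchy–Schwarz,
$$e^{-\ell/(2\sqrt\pi)}\le\int\mathbb E\big[e^{-\|t\|_1/2}\psi_t\big]\le\int\sqrt{c_pe^{-h_{Z_1}}}\;\mathbb E\sqrt{\psi_t}\le\Big(\Omega\;\mathbb E\int\sqrt{\psi_t\psi_{t'}}\Big)^{1/2}.\tag{14}$$

**One block.** The density $\psi$ factors over the blocks. Consider one block, with probabilities $(p_j)$. Its density is proportional to $\exp(\sum_jp_jz_j-\max_jz_j)$.

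This is the law, modulo constants, of $z_j=-T_j$, where the $T_j$ are independent exponential variables with rates $p_j$. To see this, integrate their joint density along the direction $(1,\dots,1)$.

Realize $T_j$ as the first arrival with mark $j$ in a rate-one Poisson process with independent marks of law $(p_j)$. Let $j,j'$ be the first two marks, and $\zeta$ the gap between the first two arrivals. These three variables are independent, and $\zeta$ is standard exponential. Also $z_j=\max z$ and $z_{j'}\ge z_j-\zeta$.

The affinity between this density and its translate by a vector $\sigma$ is $\mathbb Ee^{-R}$, where
$$R=\tfrac12\max(z+\sigma/2)+\tfrac12\max(z-\sigma/2)-\max z\ \ge0.$$
Put $a=|\sigma_j-\sigma_{j'}|$. Evaluating the first two maxima at $j$ and $j'$, in the better order, gives $R\ge a/4-\zeta/2$. Direct integration gives
$$\mathbb E_\zeta\,e^{-(a/4-\zeta/2)_+}=2e^{-a/4}-e^{-a/2}=1-(1-e^{-a/4})^2.$$
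By concavity, $1-e^{-a/4}\ge\min(a,\pi)/6\ge|a|_{\mathbb T}/6$. So the affinity of the block is at most $\exp(-\mathbb E|a|_{\mathbb T}^2/36)$.

**All blocks.** The vector $g=t-t'$ is standard Gaussian. With $u_i$ as in the proof of (9), Lemma 5 gives
$$\mathbb E\int\sqrt{\psi_t\psi_{t'}}\le\mathbb E_g\exp\Big(-\frac1{36}\sum_i\mathbb E_{u_i}|\langle g,u_i\rangle|_{\mathbb T}^2\Big)\le2^\ell\det(I+\Gamma/9)^{-1/2}.$$
The right side is at most $6^\ell\det(I+\Gamma)^{-1/2}$. Substituting in (14) proves (13), and completes the proof of Theorem 4. ∎

## 4. Proof of Theorem 2

We first record a form of Csiszár's Pythagorean inequality [Cs1]; compare [OG, Proposition 2.3].

**Lemma 7.** If $0\le\tau\le\sigma$ and $p\in\mathcal C(\sigma)$, then
$$D(p\|q)\ge D_\tau+D(p\|\varphi_\tau)-\Lambda(\sigma-\tau).$$
In particular, $\varphi_\tau$ has full support.

*Proof.* The function $\tau\mapsto D_\tau$ is convex and nonincreasing, hence $\Lambda$-Lipschitz. For $0<u\le1$, the vector $p_u=(1-u)\varphi_\tau+up$ lies in $\mathcal C(\tau+u(\sigma-\tau))$. Thus
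$$\frac{D(p_u\|q)-D_\tau}{u}\ge-\Lambda(\sigma-\tau).$$
As $u\downarrow0$, the left side tends to $D(p\|q)-D(p\|\varphi_\tau)-D_\tau$. This limit would be $-\infty$ if $p$ charged a zero of $\varphi_\tau$. Every $p$ lies in some $\mathcal C(\sigma)$, so $\varphi_\tau$ has no zeros. ∎

Since $q^n(x)=p^n(x)e^{-n(D(f\|q)-D(f\|p))}$ whenever $p^n(x)>0$, every admissible $x$ satisfies
$$q^n(x)\le e^{-nD_\tau+n\Lambda(\delta-\tau)}\varphi_\tau^n(x)\qquad(0\le\tau\le\delta).\tag{15}$$
In the other direction, if $\pi$ is supported on $F$ and all its marginals equal $p$, Jensen's inequality gives
$$q^n(F)\ge e^{-D(\pi\|q^n)}=e^{-nD(p\|q)-D(\pi\|p^n)}.\tag{16}$$

By (15) with $\tau=0$, Theorem 2 follows once we show
$$q^n(f\in\mathcal C(\delta))\ge e^{-nD_0}/M.\tag{17}$$

**Part (a).** Apply (7) with $p_i=\varphi$, $v_i(j)=a_j$ and $r=n\delta-\kappa\rho$. The law $\pi$ is supported on admissible sequences, so (16) gives (17).

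**Part (b).** Put $w_j=\Sigma^{-1/2}(a_j-A\varphi)$ and $B=\{j:\|w_j\|_2\le4\beta_3\}$. Under $\varphi$, the third moment bound gives
$$\varphi(B^c)\le\tfrac1{64},\qquad\mathbb E[\|w\|_2;B^c]\le\tfrac1{16},\qquad\mathbb E[\|w\|_2^2;B^c]\le\tfrac14.$$
Let $\bar\varphi=\varphi(\cdot\mid B)$, and let $\bar w$ and $V$ be the mean and covariance of $w$ under $\bar\varphi$. Then $\|\bar w\|_2\le1/15$ and $V\succeq(\frac34-\frac1{225})I\succeq\frac23I$.

Sample from $\varphi^n$, and reveal the positions and values of the letters outside $B$. Let $k$ be the number of remaining positions. Let $Y$ be the conditional mean of $\sum_iw_{X_i}$ given the revealed data. It is a sum of $n$ independent centered vectors, and $\mathbb E\|Y\|_2^2\le n(\frac14+\frac1{225})$. By Markov's inequality, the event
$$\|Y\|_2^2\le n,\qquad k\ge3n/4$$
has probability at least $1-\frac14-\frac1{225}-\frac1{16}>\frac23$. Fix revealed data in this event.

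Put $\xi=V^{-1}Y/k$, so that $\|\xi\|_2\le2/\sqrt n\le1/(5\beta_3)$. Since $\|w_j-\bar w\|_2\le5\beta_3$ on $B$,
$$p_j=\bar\varphi_j\big(1-\langle\xi,w_j-\bar w\rangle\big)$$
is a probability vector on $B$. It satisfies $p\le3\varphi$, so $\Sigma(p)\preceq3\Sigma$. Bounding relative entropy by the $\chi^2$ divergence gives $kD(p\|\bar\varphi)\le k\xi^TV\xi\le2$. Also $k\,\mathbb E_pw=k\bar w-Y$, which exactly cancels the sum of the revealed $w_{X_i}$.

The columns indexed by $B$ have diameter at most $\rho_3$. Apply (7) to the $k$ remaining positions, with marginal $p$ and $r=n\delta-\kappa\rho_3$. We obtain a law $\pi$ on admissible completions with $A\,\mathbb E_\pi f=A\varphi$ and
$$D(\pi\|\bar\varphi^k)\le2+\ln\det(I+12n\Sigma/r^2).$$

Write $q^n(x)=\varphi^n(x)e^{-nD_0-n\Phi(f)}$, where $\Phi(f)=\sum_j(f_j-\varphi_j)\ln(\varphi_j/q_j)$. Since $\varphi$ has full support and minimizes $D(\cdot\|q)$ on $\{Af=A\varphi\}$, the affine function $\Phi$ vanishes on that set. Thus $\mathbb E_\pi\Phi(f)=0$.

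By Jensen's inequality, the conditional $\varphi^n$-expectation of $1_{\{f\in\mathcal C(\delta)\}}e^{-n\Phi(f)}$ is at least $e^{-D(\pi\|\bar\varphi^k)}$. Averaging over the revealed data proves (17), because $\frac32e^2<12$. ∎

## 5. Proof of Theorem 3

We compare the upper and lower estimates of Theorem 4 cell by cell, so that the determinants cancel. Put
$$\nu=e^{nD_\delta}q^n,\qquad U(p)=n\big(D(p\|q)-D_\delta\big),$$
$$\Delta(p)=\det\big(I+n\Sigma(p)/\rho^2\big)^{-1/2},\qquad\Delta=\Delta(\varphi_\delta).$$

**Lemma 8.** For $p\in\mathcal C(\delta)$, both $\Delta(p)/\Delta$ and $\Delta/\Delta(p)$ are at most $2^{\ell/2}e^{U(p)/2}$.

*Proof.* For probability vectors $p,p'$, put $W=I+n\Sigma(p)/\rho^2$, $W'=I+n\Sigma(p')/\rho^2$ and $\mathsf H=\sum_j(\sqrt{p_j}-\sqrt{p'_j})^2$. The numbers
$$h_j=\rho^{-2}(a_j-Ap')^TW'^{-1}(a_j-Ap')$$
lie in $[0,1]$. Since $p_j\le2p'_j+2(\sqrt{p_j}-\sqrt{p'_j})^2$,
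$$\operatorname{tr}(W'^{-1}W)\le\operatorname{tr}W'^{-1}+n\sum_jp_jh_j\le2\operatorname{tr}(W'^{-1}W')+2n\mathsf H=2\ell+2n\mathsf H.$$
The arithmetic–geometric mean inequality gives $\det W/\det W'\le2^\ell e^{n\mathsf H}$. The same holds with $p$ and $p'$ exchanged. For $p'=\varphi_\delta$, Lemma 7 gives $n\mathsf H\le nD(p\|\varphi_\delta)\le U(p)$. ∎

### Proof of (4)

Tile $\mathbb R^\ell$ by a grid of closed cubes $Q$ of side $2\rho$. Keep those for which
$$\mathcal C_Q=\{p\in\mathcal C(\delta):nAp\in Q\}$$
is nonempty. Let $p_Q$ minimize $D(\cdot\|q)$ on $\mathcal C_Q$, and put $U_Q=U(p_Q)\ge0$. Write $\beta=e^{n\Lambda(\delta-\tau)}\varphi_\tau^n(E)$.

**Upper bound for a cell.** Apply (15), condition on the first $k$ letters, and apply (9) with $r=\rho$ to the remaining $n-k\ge\eta n$ letters. With Lemma 8 this gives
$$\nu(E,\ f\in\mathcal C_Q)\le e^{-U(\varphi_\tau)}\beta\,e^{2\ell}\eta^{-\ell/2}\Delta(\varphi_\tau)\le e^{2\ell}(2/\eta)^{\ell/2}\Delta\,\beta.$$

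On the closed convex set $\mathcal C_Q$, the Pythagorean inequality [Cs1] states that $D(f\|q)\ge D(f\|p_Q)+D(p_Q\|q)$. So $\nu\le e^{-U_Q}p_Q^n$ on $\{f\in\mathcal C_Q\}$. By (9) and Lemma 8,
$$\nu(f\in\mathcal C_Q)\le e^{-U_Q}e^{2\ell}\Delta(p_Q)\le e^{2\ell}2^{\ell/2}\Delta\,e^{-U_Q/2}.$$

The geometric mean of these two bounds, with weights $1-\eta$ and $\eta$, gives
$$\nu(E,\ f\in\mathcal C_Q)\le e^{2\ell}(2/\eta)^{\ell/2}\beta^{1-\eta}\Delta\,e^{-\eta U_Q/2}.\tag{18}$$

**A matching admissible set.** Let $t=9\rho/(n\delta)\le\frac12$, and define
$$p'_Q=(1-t)\Big[\big(1-\tfrac\eta3\big)\varphi_\delta+\tfrac\eta3\,p_Q\Big]+t\varphi,\qquad F_Q=\{x:\|nA(f-p'_Q)\|_\infty\le9\rho\}.$$
Since $p'_Q\in\mathcal C((1-t)\delta)$, every sequence in $F_Q$ is admissible. By convexity and $U(\varphi)\le n\Lambda\delta$,
$$U(p'_Q)\le\eta U_Q/3+9\rho\Lambda.$$
Now (8) with $r=\rho$, (16) and Lemma 8 give
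$$\nu(F_Q)\ge e^{-U(p'_Q)-4\ell}\Delta(p'_Q)\ge e^{-4\ell}2^{-\ell/2}e^{-14\rho\Lambda}\,\Delta\,e^{-\eta U_Q/2}.\tag{19}$$

**Bounded overlap.** The coefficient of $p_Q$ in $p'_Q$ is at least $\eta/6$, and the other terms do not depend on $Q$. So for a fixed sequence $x$, the condition $x\in F_Q$ confines the point $nAp_Q\in Q$ to one cube of side $108\rho/\eta$. This cube meets at most $(54/\eta+2)^\ell\le(56/\eta)^\ell$ grid cubes. Hence
$$\sum_Q\nu(F_Q)\le(56/\eta)^\ell\,\nu(f\in\mathcal C(\delta)).$$

Summing (18) over $Q$ and using (19), we obtain
$$\mu(E)\le(112e^6)^\ell\eta^{-3\ell/2}e^{14\rho\Lambda}\beta^{1-\eta}.$$
Since $112<e^5$, this proves (4).

### Proof of (5)

Put
$$Y=\sqrt k\,\|f^{(k)}-\varphi_\tau\|-s(\varphi_\tau),\qquad Y_0=\sqrt k\,\|f-\varphi_\tau\|-s(\varphi_\tau).$$
Let $c=(1-\eta)c_*$, $T=L+(1-\eta)n\Lambda(\delta-\tau)+\ln(1/\varepsilon)$ and $u_0=\sqrt{T/c}$. By (1) and (4), $\mu(Y>u)\le\varepsilon e^{T-cu^2}$ for $u\ge0$.

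The law $\mu$ is exchangeable, so $\mathbb E_\mu[f^{(k)}\mid f]=f$. Conditional Jensen gives
$$\mathbb E_\mu(Y_0-u_0)_+\le\mathbb E_\mu(Y-u_0)_+\le\int_{u_0}^\infty\varepsilon e^{T-cu^2}\,du\le\frac{\varepsilon}{2cu_0}.$$
By Markov's inequality, $Y_0\le u_0+1/(2cu_0)$ with probability at least $1-\varepsilon$. Since $T\ge1$, this bound is at most $\sqrt{(T+2)/c}$, which is (5).

### Proof of (6)

Take $\tau=\delta$, $\eta=\frac12$ and $k_0=\lfloor n/2\rfloor$. The event $E_u=\{\mu_{k_0}/\varphi_\delta^{k_0}>e^u\}$ satisfies $\varphi_\delta^n(E_u)\le e^{-u}\mu(E_u)$. So (4) gives $\mu(E_u)\le e^{2L-u}$. Integrating in $u$,
$$D(\mu_{k_0}\|\varphi_\delta^{k_0})\le2L+1\le26\ell+28\rho\Lambda.$$
For an exchangeable law, $H(\mu_k)/k$ is nonincreasing in $k$. Hence $D(\mu_k\|\varphi_\delta^k)/k$ is nondecreasing, and (6) follows. ∎

## 6. Proof of Theorem 1

### 6.1 Upper bound

For large $C$, (3) implies $n\ge\max(9,18\rho/\delta)$. In particular, admissible sequences exist.

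Suppose first that the minimum in (3) is $\ell/\vartheta^2$. Apply (5) with $\tau=0$, $\eta=\frac14$ and $k=\lfloor3n/4\rfloor\ge2n/3$. Using $\Lambda\delta\le\vartheta^2/4$ and $c_*\ge\frac12$, with probability at least $1-\varepsilon$,
$$\|f-\varphi\|\le\frac{\sqrt3}2\vartheta+\sqrt{\frac3{2n}}\left(s(\varphi)+\sqrt{\tfrac83\big(14\ell+14\rho\Lambda+2+\ln(1/\varepsilon)\big)}\right).$$
Since $\rho\Lambda\le\vartheta^2\rho/(4\delta)$, the right side is at most $\vartheta$ for large $C$.

Suppose instead that the minimum is $\rho/(\delta\vartheta)$. In Theorem 2(a) we have $n\delta-\kappa\rho\ge n\delta/2$ and $\operatorname{tr}\Sigma\le\rho^2/2$. Hence
$$\ln M\le\frac{8\rho^2}{n\delta^2}\le\frac{8n\vartheta^2}{C^2}.$$
Also $s(\varphi)\le\vartheta\sqrt{n/C}$. For large $C$, Theorem 2 therefore bounds the failure probability by $e^{-n\vartheta^2/5}\le\varepsilon$.

### 6.2 Lower bounds

It suffices to force each term separately. All the examples have $\varphi=q$, so $\Lambda=0$.

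We use the standard estimates for a simple random walk $Y_k$ with $k$ steps. There are absolute constants $0<c_1\le1\le C_1$ such that
$$\frac{c_1z}{\sqrt k}\le\Pr(|Y_k|\le z)\le\frac{C_1z}{\sqrt k}\qquad(1\le z\le\sqrt k),\tag{20}$$
$$\Pr(Y_k\ge z)\ge c_1e^{-C_1z^2/k}\qquad(0\le z\le k/2).\tag{21}$$

**The term $\rho/\delta$.** Take two letters, uniform $q$, and the constraint $\rho f_1=\rho/2$. No sequence of odd length $n<\rho/(2\delta)$ is admissible.

**The term $\ln(1/\varepsilon)/\vartheta^2$.** Take two letters, uniform $q$ and $A=0$. In either norm, the failure probability is at least $\Pr(Y_n\ge2\vartheta n)\ge c_1e^{-4C_1\vartheta^2n}$. This exceeds $\varepsilon$ for $n<\ln(c_1/\varepsilon)/(4C_1\vartheta^2)$.

**The term $m/\vartheta^2$ in the $\ell_1$ norm.** Take uniform $q$ on $m$ letters and $A=0$. For $n\ge m$, the second and fourth binomial moments and Hölder's inequality give $\mathbb E\|f-q\|_1\ge c\sqrt{m/n}$, with $c>0$ absolute. Also $\mathbb E\|f-q\|_1^2\le m/n$. By the Paley–Zygmund inequality,
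$$\Pr\Big(\|f-q\|_1>\tfrac c2\sqrt{m/n}\Big)\ge c^2/4.$$
For small $\vartheta$ and $\varepsilon$, concentration therefore fails at $n=\lfloor c^2m/(4\vartheta^2)\rfloor$. Since $s(\varphi)^2\le m$ always holds, this completes the $\ell_1$ statement.

**The term $\min\{\ell/\vartheta^2,\rho/(\delta\vartheta)\}$.** Let
$$h=\Big\lfloor\min\Big\{\frac{\ell-1}3,\frac{\vartheta\rho}{2\delta}\Big\}\Big\rfloor.$$
If $h$ is below an absolute constant, this term is $O(\vartheta^{-2})$ and is already covered. So assume that $h$ is large.

Use the letters $(i,\pm)$ for $0\le i\le h$, with $q(0,\pm)=\frac14$ and $q(i,\pm)=\frac1{4h}$ for $i\ge1$. Put $t_i=f_{i,+}+f_{i,-}$ and $y_i=f_{i,+}-f_{i,-}$. Impose the $3h+1$ constraints
$$t_0=\tfrac12,\qquad t_i=\tfrac1{2h},\qquad\pm y_i-y_0/h\le0\qquad(1\le i\le h),$$
each multiplied by $\rho/4$. The columns have norm at most $\sqrt3\rho/4$, so their diameter is at most $\rho$. The tolerance on the unscaled constraints is $\delta'=4\delta/\rho\le2\vartheta/h$.

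Set
$$R=\frac{4C_1}{c_1},\qquad n=\Big\lfloor\frac{h}{48C_1R^2\vartheta^2}\Big\rfloor,\qquad z=\frac{2\vartheta n}h\ge n\delta'.$$
If no sequence is admissible, concentration fails. Otherwise, condition on any totals $n_i=nt_i$ of an admissible sequence. For small $\vartheta$, and for $i\ge1$,
$$n_0\ge\frac n4,\qquad n_i\ge\frac n{4h},\qquad z\ge1,\qquad Rz\le\sqrt{n_i},\qquad Rhz\le\frac{n_0}2.$$

Under $q^n$, given the totals, the variables $W_i=ny_i$ are independent simple random walks with $n_i$ steps. Admissibility means $|W_i|\le W_0/h+n\delta'$ for all $i\ge1$. We compare two events.

- An admissible sequence with $\|f-\varphi\|_2\le\vartheta$ has $W_0\le2\vartheta n=hz$. Hence $|W_i|\le2z$ for all $i\ge1$.
- A sequence with $W_0\ge Rhz$ and $|W_i|\le Rz$ for all $i\ge1$ is admissible.

By (20), $\Pr(|W_i|\le Rz)\ge2\Pr(|W_i|\le2z)$. By (21),
$$\Pr(W_0\ge Rhz)\ge c_1e^{-16C_1R^2\vartheta^2n}\ge c_1e^{-h/3}.$$
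These bounds hold for every such choice of totals. Therefore, for large $h$,
$$\mu(\|f-\varphi\|_2\le\vartheta)\le c_1^{-1}2^{-h}e^{h/3}<\tfrac12.$$
So concentration fails at an $n$ of order $h/\vartheta^2$, as required. ∎

**Remark.** Only the last example uses a nonuniform $q$. With uniform $q$ it has the same $\varphi$ and the same conditional walks, and $\Lambda\le4\ln h/\rho$. This bound follows from $H(p)\le-\sum_jp_j\ln\varphi_j=\ln4+(1-t_0)\ln h$. Hence the Euclidean lower bound also holds in the pure counting setting of [OG] whenever $16\,\delta\ln\ell\le\rho\vartheta^2$. The $\ell_1$ lower bound holds there without this restriction.
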